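\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathfrak D}
\newcommand{\Q}{\mathfrak Q}
\newcommand{\vp}{\varphi}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\mathrm{\,d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Weighted Lorentz inequalities for the Fourier transform]
{Weighted Lorentz inequalities for the Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B10, 46E30, 26D15}
\keywords{Fourier inequalities; classical Lorentz spaces; discretization; optimal domains.}

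\begin{abstract}
We determine the pairs of weights $v,w$ on $(0,\infty)$ for which
\[
\left(\int_0^\infty \wh F^{\,*}(t)^q\,w(t)\dd t\right)^{\frac1q}
\le C\left(\int_0^\infty F^*(t)^p\,v(t)\dd t\right)^{\frac1p}
\]
holds for all integrable functions $F$ on $\R^n$, and we evaluate the best constant up to a factor depending only on $n$, $p$ and $q$. The exponents are arbitrary positive numbers, and no monotonicity or doubling of the weights is assumed. Either rearrangement may be replaced by its maximal function, and Fourier series are covered too. The proof discretizes the inequality along sequences on which two quantities attached to the target space both grow geometrically.
\end{abstract}

\maketitle

\section{Introduction and the main result}

The theorems of Hausdorff--Young and Paley control the size of a Fourier transform by the size of the function. A natural general form of such a statement is the inequality
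\begin{equation}\label{E:main}
\|\wh F\|_Y\le C\|F\|_X,\qquad F\in L^1(\R^n),
\end{equation}
where $\wh F(\xi)=\int F(x)e^{-2\pi ix\cdot\xi}\dd x$, the space $X$ is one of the classical Lorentz spaces $\Lambda^p(v)$, $\Gamma^p(v)$, and $Y$ is one of $\Lambda^q(w)$, $\Gamma^q(w)$. The problem is to decide for which weights~\eqref{E:main} holds. In this paper we answer it for all $p,q\in(0,\infty)$.\\

There are two main reasons for studying~\eqref{E:main}. Through the Hardy--Littlewood rearrangement inequality it yields estimates of Pitt type in weighted Lebesgue spaces, and rearrangements were used for that purpose in~\cite{He,JS,Mu}. It also measures the behaviour of the Fourier transform close to $L^1$ and close to $L^2$, where power weights are too coarse. Bochkarev's logarithmic estimate for the spaces $L^{2,p}$, see~\cite{Bo}, belongs here.\\

The basic upper estimate for $\wh F^{\,*}$ is due to Jodeit and Torchinsky~\cite{JT}. Benedetto and Heinig~\cite{BH} treated~\eqref{E:main} for $1<p\le q$, $q\ge2$, under monotonicity and regularity assumptions on the weights. For general weights and $X=\Gamma^p(v)$, Sinnamon~\cite{Si} found a characterization when $p\le2=q$. Rastegari and Sinnamon~\cite{RS1,RS2} extended it to $p\le 2\le q$ and to Fourier series. Further results are in~\cite{BS,KRS,NT}.

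The closest earlier work is that of Saucedo and Tikhonov~\cite{ST}. They showed that, for a large class of pairs of spaces, the Fourier transform is bounded exactly when every operator of types $(1,\infty)$ and $(2,2)$ is. From this they deduced a complete description of the Pitt inequalities with radially monotone weights. Their principle turns~\eqref{E:main} into an extremal problem for pairs of monotone functions. To our knowledge, that problem has not been solved explicitly for arbitrary Lorentz weights in the full range of exponents, and this is what we do here.\\

Our method is the one by which K\v repela and Pick~\cite{KP} characterized weighted inequalities for iterated Copson operators. One chooses a sequence along which two quantities grow geometrically, with at least one of them under control at each step. The inequality then splits into local ones, whose extremal functions are glued together by saturating the discrete H\"older inequality. Finally, the discrete condition is converted back into an integral. The form of this scheme for quasiconcave functions, which is the one we need, has its roots in~\cite{Os,Ja,BK,Ov} and was developed for Lorentz spaces in~\cite{GP}. The point of the present paper is that the sequence should be adapted to the norm of the embedding of $L^2\cap L^\infty$ into $Y$, taken at all scales, and not to the weights themselves. All positions of $p$ and $q$ relative to $1$ and $2$ are then handled at once. Our harmonic-analytic ingredient, Lemma~\ref{L:test}, is a version of the principle of~\cite{ST}, and we claim no novelty for its idea. We prove it in full because our functionals need not be quasinorms.\\

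We now fix the notation. A \textit{weight} is a non-negative measurable function on $(0,\infty)$. Let $\D$ be the cone of non-negative, nonincreasing, right-continuous functions on $(0,\infty)$. For $f\in\D$ put $f^{**}(t)=\frac1t\int_0^tf$ and
\[
\|f\|_{\Lambda^p(v)}=\left(\int_0^\infty f^pv\right)^{\frac1p},\qquad
\|f\|_{\Gamma^p(v)}=\|f^{**}\|_{\Lambda^p(v)}.
\]
For a function $F$ on a measure space, $\|F\|_X$ means $\|F^*\|_X$, where $F^*$ is the nonincreasing rearrangement of $|F|$. We set
\[
\vp(x)=\|\chi_{(0,x)}\|_X,\qquad W(t)=\int_0^tw,
\]
and call the weights \textit{admissible} if $0<\vp<\infty$, $W<\infty$ and $W\not\equiv0$ on $(0,\infty)$. The constants in $\ls$ and $\approx$ depend only on $n$ and the exponents. We use the conventions $1/0=\infty$, $0\cdot\infty=0$ and $0^0=1$.

Define $\alpha,\beta,r\in(0,\infty]$ by
\[
\frac1\alpha=\left(1-\frac1p\right)_+,\qquad
\frac1\beta=\left(\frac12-\frac1p\right)_+,\qquad
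\frac1r=\left(\frac1q-\frac1p\right)_+,
\]
and write $\|\cdot\|_{\beta,I}$ for the norm of $L^\beta(I,\dd s/s)$. The domain space enters through the function
\[
\Psi(t)=
\begin{cases}
\displaystyle\left\|\frac{\sqrt s}{\vp(s)}\right\|_{\beta,(1/t,\infty)}
+\sqrt t\,\left\|\frac{s}{\vp(s)}\right\|_{\alpha,(0,1/t)}&\text{if }X=\Lambda^p(v),\\[3ex]
\displaystyle\left\|\frac{\sqrt s}{\vp(s)}\right\|_{\beta,(1/t,\infty)}&\text{if }X=\Gamma^p(v).
\end{cases}
\]
The target space enters through a function $\Theta$, an exponent $\gamma$ and a measure $\nu$ on $(0,\infty]$. If $q<2$, let
\[
\gamma=\frac{2q}{2-q},\qquad
\Theta(t)=\left(\int_0^\infty\left(\frac{W(s)}{\max\{s,t\}}\right)^{\frac\gamma2}w(s)\dd s\right)^{\frac1\gamma},
\]
and $\dd\nu(s)=(W(s)/s)^{\gamma/2}w(s)\dd s$. If $q\ge2$, let
\[
\gamma=2,\qquad \Theta(t)=\sup_{s>0}\frac{W(s)^{1/q}}{\max\{s,t\}^{1/2}}.
\]
In the latter case, if $\Theta$ is finite, let $G$ be the least concave majorant of $W^{2/q}$, and define $\nu$ by $\nu((t,\infty])=G'_+(t)$. We put $\Psi(\infty)=\sup\Psi$ and $\Theta(\infty)=\inf\Theta$.\\

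Our results consist of two theorems, a proposition and a corollary.

\begin{theorem}\label{T:main}
Let $p,q\in(0,\infty)$, let $X$ be $\Lambda^p(v)$ or $\Gamma^p(v)$, and let $Y$ be $\Lambda^q(w)$ or $\Gamma^q(w)$, with admissible weights. Let $C$ be the best constant in~\eqref{E:main}. If $\Psi$ or $\Theta$ is infinite at a point of $(0,\infty)$, then $C=\infty$. Otherwise the following holds.

\textup{(a)} Let $p\le q$. Then $C\approx A_1$, where
\[
A_1=\sup_{t\in(0,\infty)}\Psi(t)\Theta(t).
\]

\textup{(b)} Let $q<p$ and $q<2$. Then $C\approx A_2$, where
\[
A_2=\left(\int_0^\infty\Psi(t)^r\,\Theta(t)^{r-\gamma}\left(\frac{W(t)}t\right)^{\frac\gamma2}w(t)\dd t\right)^{\frac1r}.
\]

\textup{(c)} Let $2\le q<p$. Then $C\approx A_3$, where
\[
A_3=\left(\int_{(0,\infty]}\Psi(t)^r\,\Theta(t)^{r-2}\dd\nu(t)\right)^{\frac1r}.
\]
\end{theorem}

The proof also identifies the largest rearrangement-invariant lattice that the Fourier transform maps into $Y$. It is governed by an iterated integral operator. For $f\in\D$ and $t\in(0,\infty]$ let
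\begin{gather*}
N(t,f)=\left(\int_0^t\left(\int_0^{1/s}f(x)\dd x\right)^2\dd s\right)^{\frac12},\\
S_Y(f)=\sup\{\|\wh F\|_Y:\ F\in L^1(\R^n),\ F^*\le f\}.
\end{gather*}

\begin{proposition}\label{P:domain}
Let $Y$ be as in Theorem~\ref{T:main} and let $\Theta$ be finite. Then, for every $f\in\D$,
\[
S_Y(f)\approx\left(\int_{(0,\infty]}N(t,f)^q\,\Theta(t)^{q-\gamma}\dd\nu(t)\right)^{\frac1q}.
\]
\end{proposition}

For Fourier series only the function $\Psi$ changes. The torus carries the normalized Lebesgue measure, and $\Z^n$ carries the counting measure.

\begin{theorem}\label{T:series}
Theorem~\ref{T:main} holds for $F\in L^1(\T^n)$ and its sequence of Fourier coefficients $\wh F$, with $\Psi$ modified as follows. For $t\ge2$ the interval $(1/t,\infty)$ is replaced by $(1/t,1)$, and for $t<2$ we put $\Psi(t)=\sqrt{t/2}\,\Psi(2)$.
\end{theorem}

In discrete form the three cases merge into one. To state this we describe the discretization. Let $\Q$ be the class of functions $h\colon(0,\infty)\to[0,\infty]$ such that $h(t)$ is nondecreasing and $h(t)/\sqrt t$ is nonincreasing. We put $h(\infty)=\sup h$. Such a function is identically zero, identically infinite, or positive, finite and continuous. Both $1/\Theta$ and $N(\cdot,f)$ belong to $\Q$.

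Let $\omega\in\Q$ be positive and finite. A finite increasing sequence $\{t_k\}$ in $(0,\infty)$, possibly a single point, is \textit{$\omega$-separated} if its consecutive terms satisfy
\begin{equation}\label{E:sep}
\omega(t_k)\ge4\,\omega(t_{k-1})\qquad\text{and}\qquad
\frac{\sqrt{t_k}}{\omega(t_k)}\ge4\,\frac{\sqrt{t_{k-1}}}{\omega(t_{k-1})}.
\end{equation}
In particular, $t_k\ge256\,t_{k-1}$. Given $0<a<b<\infty$, put $t_0=a$. Let $t_k$ be the least point of $(t_{k-1},b]$ satisfying~\eqref{E:sep}, or $t_k=b$ if there is none, and stop when $t_M=b$. We call $\{t_k\}_{k=0}^M$ the \textit{discretizing sequence} of $\omega$ on $[a,b]$. The points $t_0,\dots,t_{M-1}$ are $\omega$-separated. By continuity, $\{1,\dots,M\}=\K_1\cup\K_2$, where
\begin{equation}\label{E:K}
\omega(t_k)\le4\,\omega(t_{k-1})\ \ (k\in\K_1),\qquad
\frac{\sqrt{t_k}}{\omega(t_k)}\le4\,\frac{\sqrt{t_{k-1}}}{\omega(t_{k-1})}\ \ (k\in\K_2).
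\end{equation}
When $\Theta$ is finite, \textit{separated} will mean $(1/\Theta)$-separated. For $h\ge0$ and $\sigma\in(0,\infty]$ we write
\[
[h]_\sigma=\sup\left\{\|\{h(t_k)\Theta(t_k)\}\|_{\ell^\sigma}:\ \{t_k\}\text{ is separated}\right\}.
\]

\begin{corollary}\label{Cor}
In the setting of Theorem~\ref{T:main} or~\ref{T:series}, let $\Theta$ be finite. Then $C\approx[\Psi]_r$ for all $p,q\in(0,\infty)$.
\end{corollary}

As an illustration, let $a<(\frac12-\frac1p)_+$, and let $\{c_k^*\}_{k\ge1}$ be the rearranged Fourier coefficients of $F\in L^1(\T^n)$. Then the inequality
\begin{equation}\label{E:example}
\left(\sum_{k=1}^\infty\frac{\bigl(\sqrt k\,\log^b(ek)\,c_k^*\bigr)^q}{k}\right)^{\frac1q}
\le C\left(\int_0^1\bigl(\sqrt t\,\log^a(e/t)F^*(t)\bigr)^p\frac{\dd t}t\right)^{\frac1p}
\end{equation}
holds if and only if $b\le a-(\frac12-\frac1p)_+-(\frac1q-\frac12)_+$, with strict inequality required when $q<p$.

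\section{Proofs}

We shall use two known lemmas. The first is elementary. The second is due to Sawyer~\cite{Sa} and Stepanov~\cite{St}; see also~\cite[Theorem~3.1]{CPSS}.

\begin{lemma}[discrete H\"older inequality]\label{L:holder}
Let $p,q\in(0,\infty)$ and $\frac1r=(\frac1q-\frac1p)_+$. For finite non-negative sequences,
\[
\max_{\|c\|_{\ell^p}\le1}\|\{b_kc_k\}\|_{\ell^q}=\|b\|_{\ell^r}
\qquad\text{and}\qquad
\Bigl\|\Bigl\{\sum_m4^{-|k-m|}c_m\Bigr\}_k\Bigr\|_{\ell^q}\ls\|c\|_{\ell^q}.
\]
\end{lemma}

\begin{lemma}[monotone functions]\label{L:mono}
Let $m,p\in(0,\infty)$, and let $u,v$ be weights such that $U(t)=\int_0^tu$ and $V(t)=\int_0^tv$ are finite and $V>0$. Then
\[
\sup_{f\in\D}\frac{\|f\|_{\Lambda^m(u)}}{\|f\|_{\Lambda^p(v)}}\approx
\begin{cases}
\sup_{t>0}U(t)^{1/m}V(t)^{-1/p}&\text{if }p\le m,\\[1ex]
\left(\int_0^\infty(U/V)^{\varrho/p}u\right)^{1/\varrho}&\text{if }m<p,\ \frac1\varrho=\frac1m-\frac1p.
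\end{cases}
\]
\end{lemma}

We also record three simple facts. First, $N(t,f)=\|f^{**}\|_{L^2(1/t,\infty)}$. Hence $N(t,\cdot)$ is subadditive on $\D$ and increases with $f^{**}$. By Hardy's inequality, with $x=1/t$,
\begin{equation}\label{E:N}
\max\left\{\sqrt t\int_0^xf,\ \|f\|_{L^2(x,\infty)}\right\}\le N(t,f)\le\sqrt t\int_0^xf+2\|f\|_{L^2(x,\infty)}.
\end{equation}
Second, the least concave majorant $\widetilde u$ of a function $u\ge0$ on $(0,\infty)$ satisfies
\begin{equation}\label{E:conc}
\sup_su(s)\min\{1,t/s\}\le\widetilde u(t)\le2\sup_su(s)\min\{1,t/s\}.
\end{equation}
Indeed, $\widetilde u(t)$ is nondecreasing and $\widetilde u(t)/t$ is nonincreasing, which gives the first inequality. If $c$ denotes the supremum, then $u(s)\le c(1+s/t)$, which gives the second.

Third, let $h\in\Q$ be finite. Suppose that, along a finite increasing sequence $\{t_k\}$, both $h(t_k)$ and $\sqrt{t_k}/h(t_k)$ at least double at each step. Then, for $\sigma\in(0,\infty)$,
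\begin{equation}\label{E:geom}
\sum_k\left(h(t_k)\min\{1,\sqrt{t/t_k}\}\right)^\sigma\ls h(t)^\sigma,\qquad t\in(0,\infty].
\end{equation}
This holds because each bracket is at most $h(t)$, and the brackets decay geometrically as $t_k$ moves away from $t$ in either direction.

A \textit{step function} will be a nonzero element of $\D$ with bounded support and finitely many values. Every nonzero $f\in\D$ is an increasing limit of step functions almost everywhere.

\begin{lemma}[selection]\label{L:select}
Let $\Theta$ be finite, let $h\in\Q$ be positive and finite, and let $\{t_k\}$ be separated. There is a set $J$ of indices such that $\{t_k\}_{k\in J}$ satisfies~\eqref{E:geom} and
\[
\sum_k\bigl(h(t_k)\Theta(t_k)\bigr)^\sigma\ls\sum_{k\in J}\bigl(h(t_k)\Theta(t_k)\bigr)^\sigma,\qquad\sigma\in(0,\infty).
\]
\end{lemma}

\begin{proof}
Put $a_k=h(t_k)\Theta(t_k)$ and $J=\{k:\ a_j\le2^{|j-k|}a_k\text{ for all }j\}$. Given $j$, choose $k$ maximizing $2^{-|j-k|}a_k$. Then $a_j\le2^{-|j-k|}a_k$, and $k\in J$ by the triangle inequality. Summing over $j$ gives the displayed estimate. If $j<k$ are in $J$, then~\eqref{E:sep} yields
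\[
h(t_j)=\frac{a_j}{\Theta(t_j)}\le2^{j-k}h(t_k),\qquad
\frac{h(t_k)}{\sqrt{t_k}}=\frac{a_k}{\sqrt{t_k}\,\Theta(t_k)}\le2^{j-k}\frac{h(t_j)}{\sqrt{t_j}}.
\]
Thus~\eqref{E:geom} applies.
\end{proof}

\begin{lemma}[anti-discretization]\label{L:anti}
Let $\Theta$ be finite, $h\in\Q$ and $\sigma\in(0,\infty)$. Then
\[
[h]_\sigma^\sigma\approx\int_{(0,\infty]}h^\sigma\,\Theta^{\sigma-\gamma}\dd\nu.
\]
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{E:nu}
\Theta(t)^\gamma\approx\int_{(0,\infty]}\min\{1,s/t\}^{\frac\gamma2}\dd\nu(s).
\end{equation}
For $q<2$ this is an identity. For $q\ge2$, \eqref{E:conc} gives $G(t)\approx t\Theta(t)^2$. If $t<\delta$, then $t\Theta(t)^2\le\max\{W(\delta)^{2/q},t\Theta(\delta)^2\}$, so $G(0+)=0$. Hence $G(t)=\int_0^t\nu((x,\infty])\dd x=\int\min\{s,t\}\dd\nu(s)$, and~\eqref{E:nu} follows.

Next we show that $\dd\mu=\Theta^{\sigma-\gamma}\dd\nu$ satisfies
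\begin{equation}\label{E:mu}
\Theta(t)^\sigma\approx\int_{(0,\infty]}\min\{1,s/t\}^{\frac\sigma2}\dd\mu(s).
\end{equation}
Fix $t$, and put
\[
Z(s)=\Theta(s)\min\{1,s/t\}^{1/2},\qquad \dd\tau(s)=\min\{1,s/t\}^{\gamma/2}\dd\nu(s).
\]
The right-hand side of~\eqref{E:mu} is $\int Z^{\sigma-\gamma}\dd\tau$. The function $Z$ is nondecreasing on $(0,t]$ and nonincreasing on $[t,\infty]$, with maximum $\Theta(t)$. By~\eqref{E:nu} at the point $s$, we have $\tau((0,s])\ls Z(s)^\gamma$ for $s\le t$ and $\tau([s,\infty])\ls Z(s)^\gamma$ for $s\ge t$. Therefore $\tau(\{Z\le y\})\ls y^\gamma$ for all $y>0$. Summation over the sets $\{2^{-j-1}<Z/\Theta(t)\le2^{-j}\}$, $j\ge0$, gives $\int Z^{\sigma-\gamma}\dd\tau\ls\Theta(t)^\sigma$. The total mass of $\tau$ is comparable to $\Theta(t)^\gamma$, so at least half of it lies where $Z\approx\Theta(t)$. This gives the reverse estimate.

We may assume that $h$ is positive and finite. If $\{t_k\}$ is separated, then Lemma~\ref{L:select}, \eqref{E:mu} and~\eqref{E:geom} give
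\[
\sum_k\bigl(h(t_k)\Theta(t_k)\bigr)^\sigma
\ls\int\sum_{k\in J}h(t_k)^\sigma\min\{1,s/t_k\}^{\frac\sigma2}\dd\mu(s)\ls\int h^\sigma\dd\mu.
\]
Conversely, let $\{t_k\}_{k=0}^M$ be the discretizing sequence of $1/\Theta$ on $[a,b]$. For $k\in\K_1$, \eqref{E:mu} and~\eqref{E:K} give
\[
\int_{[t_{k-1},t_k]}h^\sigma\dd\mu\ls h(t_k)^\sigma\Theta(t_{k-1})^\sigma\ls\bigl(h(t_k)\Theta(t_k)\bigr)^\sigma.
\]
For $k\in\K_2$ we use $h(s)\le h(t_{k-1})\sqrt{s/t_{k-1}}$ on $[t_{k-1},t_k]$ and get
\[
\int_{[t_{k-1},t_k]}h^\sigma\dd\mu\ls\left(h(t_{k-1})\sqrt{t_k/t_{k-1}}\,\Theta(t_k)\right)^\sigma\ls\bigl(h(t_{k-1})\Theta(t_{k-1})\bigr)^\sigma.
\]
Both $\{t_0,\dots,t_{M-1}\}$ and $\{t_M\}$ are separated, so $\int_{[a,b]}h^\sigma\dd\mu\ls[h]_\sigma^\sigma$. Let $a\to0$ and $b\to\infty$. Finally, $h(t)^\sigma\mu(\{\infty\})\ls(h(t)\Theta(t))^\sigma\le[h]_\sigma^\sigma$ for every finite $t$, which controls the point $\infty$.
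\end{proof}

The following lemma contains the structural properties of $X$ that we need.

\begin{lemma}[gluing and splitting]\label{L:X}
\textup{(i)} Given step functions $f_1,\dots,f_M$, there is $f\in\D$ such that $f^{**}\ge f_k^{**}$ for all $k$ and $\|f\|_X^p\le2^p\sum_k\|f_k\|_X^p$.

\textup{(ii)} Given a step function $f$, there is an at most countable family of pairs of positive numbers $(\lambda_\ell,d_\ell)$ with the following property. For every partition $\{L_m\}$ of the index set, the functions $f_m=\sum_{\ell\in L_m}\lambda_\ell\chi_{(0,d_\ell)}$ satisfy
\[
f^{**}\ls\sum_mf_m^{**}\qquad\text{and}\qquad\sum_m\|f_m\|_X^p\ls\|f\|_X^p.
\]
\end{lemma}

\begin{proof}
Let $X=\Lambda^p(v)$. In (i) take $f=\max_kf_k$. In (ii) take $\lambda_\ell=2^\ell$ and $d_\ell=|\{f>2^\ell\}|$ for those $\ell\in\Z$ for which $d_\ell>0$. Then $f\le\sum_mf_m$. A sum of distinct powers of $2$ is at most twice its largest term, so
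\[
\sum_mf_m(x)^p\le2^p\sum_{\ell:\,2^\ell<f(x)}2^{\ell p}\ls f(x)^p.
\]

Let $X=\Gamma^p(v)$. In (i) put $u(x)=\max_k\int_0^xf_k$. By~\eqref{E:conc}, $u\le\widetilde u\le2u$. Thus $f=\widetilde u\,'_+$ satisfies $\max_kf_k^{**}\le f^{**}\le2\max_kf_k^{**}$, as required.

In (ii) put $\Phi(x)=\int_0^xf$. Let $b$ be the length of the support of $f$, and choose $a<b$ so that $f$ is constant on $(0,a)$. Let $\{d_\ell\}_{\ell=0}^M$ be the discretizing sequence of $\sqrt\Phi$ on $[a,b]$, and set
\[
\lambda_\ell=\Phi(d_\ell)/d_\ell,\qquad\Phi_\ell(x)=\lambda_\ell\min\{x,d_\ell\}.
\]
We have $\Phi=\Phi_0$ on $(0,a]$ and $\Phi=\Phi_M$ on $[b,\infty)$. On $[d_{\ell-1},d_\ell]$, \eqref{E:K} gives $\Phi\le16\Phi_{\ell-1}$ if $\ell\in\K_1$, and $\Phi\le16\Phi_\ell$ if $\ell\in\K_2$. Applying~\eqref{E:geom} to $\sqrt\Phi$ and $d_0,\dots,d_{M-1}$, and using $\Phi_M\le\Phi$, we arrive at
\begin{equation}\label{E:Phi}
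\Phi\le16\max_\ell\Phi_\ell,\qquad\sum_\ell\Phi_\ell^\sigma\ls\Phi^\sigma\quad\text{for }\sigma\in(0,\infty).
\end{equation}
Since $xf_m^{**}(x)=\sum_{\ell\in L_m}\Phi_\ell(x)$, the first estimate gives $f^{**}\ls\sum_m f_m^{**}$. The second, with $\sigma=\min\{p,1\}$, gives $\sum_m(f_m^{**})^p\ls(f^{**})^p$.
\end{proof}

We next identify $\Psi$ and $\Theta$ as the best constants of the local problems. Put
\[
\Psi_0(t)=\sup_{f\in\D}\frac{N(t,f)}{\|f\|_X},\qquad
\Theta_0(t)=\sup\left\{\|g\|_{\Lambda^q(w)}:\ g\in\D,\ \|g\|_2\le1,\ g\le t^{-\frac12}\right\}.
\]
By monotone convergence, step functions suffice in both suprema. Clearly $\Psi_0\in\Q$ and $W(t)^{1/q}\le\sqrt t\,\Theta_0(t)$.

\begin{lemma}[local constants]\label{L:local}
We have $\Psi_0\approx\Psi$ and $\Theta_0\approx\Theta$.
\end{lemma}

\begin{proof}
If $g\in\D$ and $\|g\|_2\le1$, then $\min\{g,g(t)\}\le t^{-1/2}$. Consequently,
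\begin{equation}\label{E:tail}
\|g\|_{\Lambda^q(w\chi_{(t,\infty)})}\le\Theta_0(t),
\end{equation}
and so
\[
\Theta_0(t)\approx\frac{W(t)^{1/q}}{\sqrt t}+\sup_{g\in\D}\frac{\|g\|_{\Lambda^q(w\chi_{(t,\infty)})}}{\|g\|_2}.
\]
By Lemma~\ref{L:mono}, the last supremum is comparable to
\[
\sup_{s>t}\frac{(W(s)-W(t))^{1/q}}{\sqrt s}\qquad\text{or}\qquad
\left(\int_t^\infty\left(\frac{W(s)-W(t)}s\right)^{\frac\gamma2}w(s)\dd s\right)^{\frac1\gamma},
\]
according as $q\ge2$ or $q<2$. Where $W(s)>2W(t)$, we may replace $W(s)-W(t)$ by $W(s)$. In the definition of $\Theta(t)$, the set $\{s:W(s)\le2W(t)\}$ contributes a quantity comparable to $W(t)^{1/q}/\sqrt t$; for $q<2$ we use $\frac\gamma2+1=\frac\gamma q$ here. Hence $\Theta_0\approx\Theta$.

Put $x=1/t$ and $\psi(s)=\sqrt s/\vp(s)$. Let $X=\Lambda^p(v)$. In view of~\eqref{E:N}, we apply Lemma~\ref{L:mono} twice. With $m=1$ and $u=\chi_{(0,x)}$ it gives
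\[
\sup_f\frac{\int_0^xf}{\|f\|_X}\approx\|s/\vp(s)\|_{\alpha,(0,x)}.
\]
With $m=2$ and $u=\chi_{(x,\infty)}$, so that $U(s)=(s-x)_+$, it gives
\[
\|\psi\|_{\beta,(2x,\infty)}\ls\sup_f\frac{\|f\|_{L^2(x,\infty)}}{\|f\|_X}\ls\|\psi\|_{\beta,(x,\infty)}.
\]
As $\vp$ is nondecreasing, $\|\psi\|_{\beta,(x,2x)}\ls\psi(x)\ls\sqrt t\,\|s/\vp(s)\|_{\alpha,(0,x)}$. Thus $\Psi_0\approx\Psi$.

Let $X=\Gamma^p(v)$. Now $\vp(2s)\le2\vp(s)$, so $\psi$ varies by a bounded factor on each interval $[s,2s]$. Let $f$ be a step function and take the family from~\eqref{E:Phi}. Then
\[
N(t,f)^2\ls\sum_\ell\int_x^\infty\frac{\Phi_\ell(s)^2}{s^2}\dd s
\le\frac1x\sum_{d_\ell\le x}\Phi_\ell(x)^2+2\sum_{d_\ell>x}\bigl(\lambda_\ell\vp(d_\ell)\bigr)^2\psi(d_\ell)^2.
\]
Since $f^{**}(s)\ge f^{**}(x)\min\{1,x/s\}$, we have $f^{**}(x)\vp(x)\le\|f\|_X$. So, by~\eqref{E:Phi}, the first term is $\ls xf^{**}(x)^2\le\psi(x)^2\|f\|_X^2$. Lemma~\ref{L:X}(ii), used with singletons, gives $\|\{\lambda_\ell\vp(d_\ell)\}\|_{\ell^p}\ls\|f\|_X$. Each interval $[s,2s]$ contains at most two of the $d_\ell$. Hence, by Lemma~\ref{L:holder}, the second term is $\ls\Psi(t)^2\|f\|_X^2$. This proves $\Psi_0\ls\Psi$.

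For the converse let $x_i=2^ix$, $1\le i\le M$, and $\|c\|_{\ell^p}\le1$. Lemma~\ref{L:X}(i), applied to the nonzero functions among $c_i\chi_{(0,x_i)}/\vp(x_i)$, provides $f$ with $\|f\|_X\le2$ and $f^{**}(x_i)\ge c_i/\vp(x_i)$. Then
\[
N(t,f)^2\ge\sum_i\frac{x_i}2f^{**}(x_i)^2\ge\frac12\sum_ic_i^2\psi(x_i)^2.
\]
Optimizing in $c$ and letting $M\to\infty$, we get $\Psi_0(t)\gs\|\{\psi(x_i)\}\|_{\ell^\beta}\approx\Psi(t)$.
\end{proof}

The last lemma supplies test functions for the Fourier transform.

\begin{lemma}[test functions]\label{L:test}
Let $f,g$ be step functions such that $\int_0^tg^2\le N(t,f)^2$ for all $t>0$. Then $\|g\|_{\Lambda^q(w)}\ls S_{\Lambda^q(w)}(f)$.
\end{lemma}

\begin{proof}
Let $Q_d$ be the closed cube of volume $d$ centred at the origin. Put $\eta(x)=\prod_{i=1}^n(1-2|x_i|)_+$ and $\eta_d(x)=\eta(d^{-1/n}x)$. We have
\[
\wh\eta(\xi)=\prod_{i=1}^n\frac12\left(\frac{\sin(\pi\xi_i/2)}{\pi\xi_i/2}\right)^2,
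\]
and therefore
\begin{equation}\label{E:bump}
0\le\eta_d\le\chi_{Q_d},\qquad\wh{\eta_d}\ge3^{-n}d\,\chi_{Q_{1/d}}.
\end{equation}
For $i,j\in\Z$ put $y_i=f(2^i)$ and $\lambda_i=y_i-y_{i+1}$, and set
\[
f_0=\sum_i\lambda_i\chi_{(0,2^i)},\qquad P_j=\sum_{i<-j}2^i\lambda_i,\qquad R_j=\sum_{i\ge-j}2^iy_i^2.
\]
Since $f_0=y_i$ on $[2^{i-1},2^i)$, we have $f(2x)\le f_0(x)\le f(x)$. Thus $N(t,f)\le2N(t,f_0)$. The part of $f_0$ with $i<-j$ has $L^1$ norm $P_j$, and the remaining part has $L^2$ norm at most $R_j^{1/2}$. By Hardy's inequality, $N(2^j,f_0)\le2^{j/2}P_j+2R_j^{1/2}$. Hence
\[
\int_0^{2^j}g^2\le8\cdot2^jP_j^2+32R_j.
\]
Let $E=\{j:\ g(2^j)>4P_j\}$. For $j\in E$, the first term on the right is at most half of the left-hand side. It follows that
\begin{equation}\label{E:hall}
\sum_{k\le j}2^kg(2^k)^2\le2\int_0^{2^j}g^2\le128R_j,\qquad j\in E.
\end{equation}
For $j\in E$ both $g(2^j)$ and $R_j$ are positive, so $E$ is finite. Put $w_j=\int_{2^j}^{2^{j+1}}w$. Then $\|g\|_{\Lambda^q(w)}^q\le\sum_jg(2^j)^qw_j$, and we treat the indices outside and inside $E$ with different test functions.

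Let $F_1=\sum_i\lambda_i\eta_{2^i}$. By~\eqref{E:bump}, $F_1^*\le f_0\le f$, and $\wh{F_1}\ge3^{-n}P_j$ on $Q_{2^{j+1}}$. Therefore
\[
\sum_{j\notin E}g(2^j)^qw_j\ls\|\wh{F_1}\|_{\Lambda^q(w)}^q.
\]

For $j\in E$ put $e_j=2^jg(2^j)^2/128$. Starting from the origin, lay down consecutive intervals $I_j$ of lengths $e_j$, in the order of increasing $j\in E$. Starting from the origin again, lay down consecutive intervals $U_i$ of lengths $2^iy_i^2$, in the order of decreasing $i$. By~\eqref{E:hall}, $I_j\subset\bigcup_{i\ge-j}U_i$. So the numbers $e_{ij}=|U_i\cap I_j|$ satisfy
\[
\sum_ie_{ij}=e_j,\qquad\sum_je_{ij}\le2^iy_i^2,\qquad e_{ij}=0\ \text{ if }i<-j.
\]
For each of the finitely many pairs with $e_{ij}>0$, define
\[
m_{ij}=\lceil2^je_{ij}/y_i^2\rceil,\qquad a_{ij}=(2^je_{ij}/m_{ij})^{1/2}\le y_i,\qquad\delta_j=2^{-j}/64.
\]
Take $m_{ij}$ translates of $a_{ij}\eta_{\delta_j}$ for each such pair, with all supports mutually disjoint. Let $F_2$ be the sum of all these functions, multiplied by independent uniform random signs. Those with first index $i$ are bounded by $y_i$, and their supports have total measure
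\[
\sum_jm_{ij}\delta_j\le\frac1{64}\Bigl(2^i+\sum_{j\ge-i}2^{-j}\Bigr)\le2^{i-1}.
\]
Hence $F_2^*\le f_0\le f$ for every choice of the signs.

For $j\in E$ and $\xi\in Q_{1/\delta_j}$, \eqref{E:bump} gives
\[
\mathbb E|\wh{F_2}(\xi)|^2\ge9^{-n}\delta_j^2\sum_im_{ij}a_{ij}^2=9^{-n}\delta_j^2\,2^je_j=2\kappa^2g(2^j)^2,
\]
where $\kappa>0$ depends only on $n$. Every Rademacher sum $S$ satisfies $\mathbb E|S|^4\le3(\mathbb E|S|^2)^2$. By the Paley--Zygmund inequality, $|\wh{F_2}(\xi)|\ge\kappa g(2^j)$ with probability at least $1/12$. The proportion of $Q_{1/\delta_j}$ on which this happens has mean at least $1/12$, so it is at least $1/24$ with probability at least $1/24$. As $64\cdot2^j/24>2^{j+1}$, on that event $\wh{F_2}^*\ge\kappa g(2^j)$ on $(0,2^{j+1})$. Consequently,
\[
\sum_{j\in E}g(2^j)^qw_j\ls\mathbb E\,\|\wh{F_2}\|_{\Lambda^q(w)}^q\le S_{\Lambda^q(w)}(f)^q.\qedhere
\]
\end{proof}

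We are ready to prove the main results. In each proof the upper bound (sufficiency) comes first and the lower bound (necessity) second.

\begin{proof}[Proof of Proposition~\ref{P:domain}]
We have $S_{\Lambda^q(w)}\le S_{\Gamma^q(w)}$. By Lemma~\ref{L:anti}, it is therefore enough to show that
\begin{equation}\label{E:disc}
S_{\Gamma^q(w)}(f)\ls[N(\cdot,f)]_q\ls S_{\Lambda^q(w)}(f).
\end{equation}
Write $N(t)=N(t,f)$.

We begin with the upper bound. Let $F^*\le f$ and $t>0$. Split $F$ into its restriction to a set of measure $1/t$ on which $|F|$ is largest, and the remainder. The $L^1\to L^\infty$ bound, Plancherel's theorem and~\eqref{E:N} give the Jodeit--Torchinsky estimate $\|\wh F^{\,*}\|_{L^2(0,t)}\le2N(t)$. By Hardy's inequality, $g=\wh F^{\,**}$ satisfies
\[
\sqrt t\,g(t)\le\|g\|_{L^2(0,t)}\le4N(t).
\]
Let $\{t_k\}_{k=0}^M$ be the discretizing sequence of $1/\Theta$ on $[a,b]$. The function $\min\{g,g(t_{k-1})\}\chi_{(0,t_k)}$ has $L^2$ norm at most $4N(t_k)$ and is bounded by $4N(t_k)/\sqrt{t_{k-1}}$. Hence, for $k\in\K_1$, Lemma~\ref{L:local} and~\eqref{E:K} give
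\[
\left(\int_{t_{k-1}}^{t_k}g^qw\right)^{\frac1q}\le4N(t_k)\Theta_0(t_{k-1})\ls N(t_k)\Theta(t_k).
\]
For $k\in\K_2$ we have instead
\[
\left(\int_{t_{k-1}}^{t_k}g^qw\right)^{\frac1q}\le g(t_{k-1})W(t_k)^{\frac1q}
\ls\frac{N(t_{k-1})}{\sqrt{t_{k-1}}}\sqrt{t_k}\,\Theta(t_k)\ls N(t_{k-1})\Theta(t_{k-1}).
\]
Summing the $q$-th powers, we get $\int_a^bg^qw\ls[N]_q^q$. Letting $a\to0$ and $b\to\infty$ proves the first estimate in~\eqref{E:disc}.

For the lower bound we may assume, by monotone convergence, that $f$ is a step function. By Lemma~\ref{L:local} there are constants $c_1,c_2>0$, depending only on $q$, with $2c_1\Theta\le\Theta_0\le c_2\Theta$. Fix $m\in\mathbb N$ such that $4(c_24^{-m})^q\le c_1^q$. Any separated sequence splits into $m$ subsequences, according to the residue of the index, and each of these satisfies~\eqref{E:sep} with $4^m$ in place of $4$. So it suffices to consider one sequence $t_1<\dots<t_M$ with this stronger property. Put $t_0=0$ and $t_{M+1}=\infty$.

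Choose step functions $g_k$ with $\|g_k\|_2\le1$, $g_k\le t_k^{-1/2}$ and $\|g_k\|_{\Lambda^q(w)}\ge c_1\Theta(t_k)$. For $k>1$ and for $k<M$, respectively, we have
\begin{align*}
\int_0^{t_{k-1}}g_k^qw&\le\Bigl(c_2\sqrt{t_{k-1}/t_k}\,\Theta(t_{k-1})\Bigr)^q\le\bigl(c_24^{-m}\Theta(t_k)\bigr)^q,\\
\int_{t_{k+1}}^\infty g_k^qw&\le\bigl(c_2\Theta(t_{k+1})\bigr)^q\le\bigl(c_24^{-m}\Theta(t_k)\bigr)^q,
\end{align*}
where the second line uses~\eqref{E:tail}. By the choice of $m$,
\[
\int_{t_{k-1}}^{t_{k+1}}g_k^qw\ge\frac12c_1^q\,\Theta(t_k)^q.
\]
Let $J$ be the set from Lemma~\ref{L:select} for $h=N$, and put $g=\max_{k\in J}N(t_k)g_k$. By~\eqref{E:geom},
\[
\int_0^tg^2\le\sum_{k\in J}N(t_k)^2\min\{1,t/t_k\}\ls N(t)^2.
\]
Thus Lemma~\ref{L:test} applies to a fixed multiple of $g$. Every point lies in at most two of the intervals $(t_{k-1},t_{k+1})$, and so
\[
\sum_{k=1}^M\bigl(N(t_k)\Theta(t_k)\bigr)^q\ls\sum_{k\in J}N(t_k)^q\int_{t_{k-1}}^{t_{k+1}}g_k^qw
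\le2\int_0^\infty g^qw\ls S_{\Lambda^q(w)}(f)^q.
\]
This is the second estimate in~\eqref{E:disc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} and Corollary~\ref{Cor}]
By definition,
\[
C=\sup_{f\in\D}\frac{S_Y(f)}{\|f\|_X}.
\]
Let $f$ be a step function, and let $g$ be a step function competing in the definition of $\Theta_0(t)$. Then
\[
\int_0^s\bigl(N(t,f)g\bigr)^2\le N(t,f)^2\min\{1,s/t\}\le N(s,f)^2\qquad\text{for all }s>0.
\]
By Lemma~\ref{L:test}, $S_Y(f)\gs N(t,f)\Theta_0(t)$. Hence $C\gs\Psi_0(t)\Theta_0(t)$ for every $t$, and both factors are positive. By Lemma~\ref{L:local}, this settles the case in which $\Psi$ or $\Theta$ is infinite.

Now let both be finite. By~\eqref{E:disc},
\begin{equation}\label{E:Cdisc}
C\approx\sup_{f\in\D}\frac{[N(\cdot,f)]_q}{\|f\|_X},
\end{equation}
and step functions suffice in this supremum. Fix a separated sequence $t_1<\dots<t_M$. Put $t_0=0$, $t_{M+1}=\infty$, $b_0=b_{M+1}=0$, and $b_k=\Psi_0(t_k)\Theta(t_k)$ for $1\le k\le M$.

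We first prove sufficiency. For a step function $f$, apply Lemma~\ref{L:X}(ii) with
\[
L_m=\{\ell:\ t_m\le1/d_\ell<t_{m+1}\},\qquad0\le m\le M.
\]
If $1\le k\le m$, then $f_m$ vanishes beyond $1/t_m$, and so
\[
N(t_k,f_m)=\sqrt{t_k/t_m}\,N(t_m,f_m).
\]
If $m<k\le M$, then $f_m$ is constant on $(0,x)$, where $x=1/t_{m+1}$. By~\eqref{E:N},
\[
N(t_k,f_m)^2\le\|f_m^{**}\|_2^2=xf_m^{**}(x)^2+N(t_{m+1},f_m)^2\le2N(t_{m+1},f_m)^2.
\]
Combining these two estimates with the definition of $\Psi_0$ and with~\eqref{E:sep}, we obtain
\[
N(t_k,f)\Theta(t_k)\ls\sum_{m=0}^MN(t_k,f_m)\Theta(t_k)\ls\sum_{m=0}^M4^{-|k-m|}(b_m+b_{m+1})\|f_m\|_X.
\]
Lemmas~\ref{L:holder} and~\ref{L:X}(ii) now give
\[
\|\{N(t_k,f)\Theta(t_k)\}\|_{\ell^q}\ls\|b\|_{\ell^r}\,\|\{\|f_m\|_X\}\|_{\ell^p}\ls[\Psi_0]_r\|f\|_X.
\]
By~\eqref{E:Cdisc}, $C\ls[\Psi_0]_r$.

We turn to necessity. Choose step functions $f_k$ with $\|f_k\|_X=1$ and $N(t_k,f_k)\ge\Psi_0(t_k)/2$. By Lemma~\ref{L:holder}, there is a non-negative sequence $c$ with $\|c\|_{\ell^p}\le1$ and $\|\{b_kc_k\}\|_{\ell^q}=\|b\|_{\ell^r}$. Lemma~\ref{L:X}(i) provides $f$ with $\|f\|_X\le2$ and $f^{**}\ge c_kf_k^{**}$ for all $k$. Then $N(t_k,f)\Theta(t_k)\ge b_kc_k/2$, and~\eqref{E:Cdisc} yields $\|b\|_{\ell^r}\ls C$.

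We have shown that $C\approx[\Psi_0]_r\approx[\Psi]_r$, which is Corollary~\ref{Cor} on $\R^n$. If $p\le q$, then $r=\infty$ and $[\Psi]_\infty=A_1$, which proves (a). If $q<p$, then Lemma~\ref{L:anti} with $h=\Psi_0$ and $\sigma=r$ proves (b) and (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:series}]
We repeat the argument with $f$, but not $g$, restricted to functions vanishing on $[1,\infty)$. The constructions in Lemma~\ref{L:X} preserve this class, and the upper bound in~\eqref{E:disc} uses Parseval's identity in place of Plancherel's theorem. Only two lemmas need a comment.

In Lemma~\ref{L:local}, let $x=1/t\le\frac12$. For $X=\Lambda^p(v)$ use $u=\chi_{(x,1)}$ in place of $\chi_{(x,\infty)}$. For $X=\Gamma^p(v)$ we have $d_\ell\le1$, and we use only the points $x_i\le1$. This replaces $(x,\infty)$ by $(x,1)$. For $t<2$ we have $N(t,f)\approx\sqrt t\,\|f\|_1$, so $\Psi_0(t)\approx\sqrt t\,\Psi_0(2)$.

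In Lemma~\ref{L:test} it suffices to use functions of the first variable, so we may take $n=1$. Now $y_i=0$ for $i\ge0$. Thus $F_1$ is supported in an interval of length at most $\frac12$. The supports of the summands of $F_2$ have total length at most $\sum_{i<0}2^{i-1}=\frac12$, so they can be placed disjointly in $\T$. The Fourier coefficients are the values of the Fourier transform at the integers, and $Q_d$ contains at least $d$ integers whenever $d$ is an integer power of $2$. The proof therefore goes through with the counting measure.
\end{proof}

It remains to verify the assertion about~\eqref{E:example}. Put $\theta=(\frac1q-\frac12)_+$. For $t\ge2$ we have $\Psi(t)\approx(\log t)^{1/\beta-a}$ and $W(t)^{1/q}\approx\sqrt t\,\log^bt$, with constants now depending also on $a$ and $b$. If $b+\theta\ge0$, then $\Theta$ is infinite or bounded away from zero, while $\Psi$ is unbounded, so the inequality fails.

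If $b+\theta<0$, then $\Theta(t)\approx(\log t)^{b+\theta}$ for $t\ge2$. Along a separated sequence, $\Theta(t_k)$ decreases and $\sqrt{t_k}\,\Theta(t_k)$ increases geometrically, so the points $t_k<2$ contribute a bounded amount to $[\Psi]_r$. Moreover, $(2,\infty)$ contains arbitrarily long separated sequences. Hence $[\Psi]_r$ is finite exactly when $b+\theta+1/\beta-a$ is negative, or when it is zero and $r=\infty$. The assertion follows from Corollary~\ref{Cor}.

\end{document}
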